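# Antoine's necklace as a Julia set: one power map and one diffeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher and Wu proved that an Antoine's necklace can be the Julia set of a uniformly quasiregular map of $\mathbb R^3$. We give a short proof in which the map is a power map followed by a compactly supported diffeomorphism. No extension theorem for branched covers is used. The proof works for every sufficiently large even multiplicity, not only for squares.

## 1. Introduction

A continuous map $f\in W^{1,3}_{\rm loc}(\mathbb R^3,\mathbb R^3)$ is *quasiregular* if $\|Df\|^3\le K\det Df$ almost everywhere, for some $K$. It is *uniformly quasiregular* (uqr) if all its iterates are quasiregular with the same $K$. Its Julia set $J(f)$ consists of the points having no neighbourhood on which the iterates form a normal family, in the spherical metric.

### Previous results

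Fletcher and Wu [FW] proved the following. If $m$ is the square of a sufficiently large even integer, then some Antoine's necklace of multiplicity $m$ is the Julia set of a uqr map $\mathbb R^3\to\mathbb R^3$, and is the closure of its repelling periodic points.

Their map is glued from four pieces: similarities on the links of the necklace, a dihedral branched cover of a solid torus, a power map of Mayer [M] near infinity, and an interpolation between the last two. The interpolation requires triangulations and the Berstein–Edmonds extension theorem for branched covers of $3$-manifolds [BE].

The later examples of higher genus [FS, FSV] also rely on [BE]; see the account in [N, §1]. Pankka and Wu [PW] obtained a wild Julia set in dimension four, using their own extension theory. Recently Nicks [N] constructed Cantor Julia sets in every $\mathbb R^n$, $n\ge3$, by modifying a power map in a bounded region. Those sets are defined by disjoint round balls and are tame. I know of no earlier proof of the Fletcher–Wu theorem that avoids an extension theorem for branched covers.

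### What is new

**Theorem.** *For every sufficiently large even integer $m$ there are a geometrically self-similar Antoine's necklace $X\subset\mathbb R^3$ of multiplicity $m$ and a uqr map $f:\mathbb R^3\to\mathbb R^3$ with $J(f)=X$. All periodic points of $f$ are repelling, and their closure is $J(f)$.*

*Moreover $f=h\circ P$, where $P$ is a uqr power map with $|P(x)|=|x|^{\sqrt m}$ and $h$ is a diffeomorphism equal to the identity outside $B(0,3)$.*

The new observation is Lemma 2: near the unit circle, the power map induced by multiplication by $i\sqrt m$ *already is* the dihedral branched cover. So there is nothing to interpolate. The Berstein–Edmonds theorem, the triangulations and the four-piece gluing all disappear. We also need no theorem from quasiregular dynamics.

Several ingredients are borrowed.

- The symmetric necklace, and the idea of folding its links onto one unknotted torus, come from [FW].
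- Power maps are built by Mayer's method [M]. A rotation was used to obtain a non-square degree in [F, §4.1].
- Composing with a homeomorphism so that orbits cross the distorting region only boundedly often is the idea behind conformal traps [IM, MP]; compare also [N].

### Textbook facts used

Let $\tau$ be the unit circle in the $x_1x_2$-plane. We use three standard facts; see [H, Chapters 4, 8, 9] and [R].

**(A)** *A diffeomorphism between smooth compact annuli in two smooth $2$-spheres extends to a diffeomorphism of the spheres.* One extends it over the two complementary discs.

**(B)** *Let $T$ be a round solid torus with core $\tau$, and let $\tau'\subset T$ be a different circle, coplanar and concentric with $\tau$. An orientation-preserving smooth embedding $F:T\to\mathbb R^3$ extends to a diffeomorphism of $\mathbb R^3$ if $F(\tau)$ is unknotted and $\operatorname{lk}(F(\tau),F(\tau'))=0$.*

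Indeed, as $F(\tau)$ is unknotted we may assume that $F$ is the identity on $\tau$. By uniqueness of tubular neighbourhoods, $F$ is isotopic to the map that twists the meridian discs through $n$ full turns along $\tau$. The linking number is $\pm n$, so $n=0$ and the isotopy extension theorem applies.

**(C)** (Disc theorem.) *Two orientation-preserving smooth embeddings of a closed $3$-ball into an open $3$-ball differ by a compactly supported diffeomorphism of the open ball.*

## 2. The necklace

Throughout, $m$ is even and sufficiently large. Write spherical coordinates as
$$s(\theta+i\psi)=(\cos\psi\cos\theta,\ \cos\psi\sin\theta,\ \sin\psi).$$
Put $r=4/m$ and $\delta=5/m$, and define
$$T=\{x:\operatorname{dist}(x,\tau)\le 8/m\},\qquad U=\{e^ts(z):|t|<\delta,\ |\operatorname{Im}z|<\delta\}.$$

Let $G$ be the dihedral group of order $m$ generated by the half-turns about the lines $\mathbb R\,s(2\pi j/m)$, $j\in\mathbb Z$. It preserves $U$, where it fixes the coordinate $t$ and acts by
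$$z\mapsto\pm z+4\pi j/m,\qquad j\in\mathbb Z. \tag{1}$$
So $G$ permutes the points $p_j=s((2j-1)\pi/m)$, $1\le j\le m$, simply transitively. Let $g_j\in G$ take $p_1$ to $p_j$.

Let $e_3=(0,0,1)$, $v=e_3\times p_1$ and $w=(p_1+e_3)/\sqrt2$. Define orientation-preserving similarities of ratio $r$, and solid tori, by
$$\varphi_1(x)=p_1+r\,(x_1v+x_2w+x_3\,v\times w),\qquad \varphi_j=g_j\circ\varphi_1,\qquad T_j=\varphi_j(T).$$

**Lemma 1.** *The tori $T_j$ are pairwise disjoint and $T_j\subset U\subset\operatorname{int}T$. Cyclically adjacent tori form Hopf links, and all other pairs are unlinked.*

*Proof.* We have $T_j\subset B(p_j,4.5/m)$. Also
$$\operatorname{dist}\big(e^ts(\theta+i\psi),\tau\big)=|e^{t+i\psi}-1|,$$
which is asymptotic to $|t+i\psi|$ near $\tau$. The inclusions follow, because $4.5<5$ and $5\sqrt2<8$.

Non-adjacent centres are at distance at least $2\sin(2\pi/m)>9/m$, so the corresponding tori lie in disjoint balls.

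By symmetry it remains to compare $T_1$ with $T_2$ and $T_m$. The maps $g_2$ and $g_m$ are the half-turns about the horizontal lines at angles $\pm\pi/m$ from $p_1$. As $m\to\infty$, their conjugates $\varphi_1^{-1}\varphi_2$ and $\varphi_1^{-1}\varphi_m$ therefore converge to the half-turns about the lines $(\pm\pi/4,0,0)+\mathbb R(0,1,1)$, namely
$$x\mapsto(\pm\pi/2-x_1,\ x_3,\ x_2).$$
These take $\tau$ to the unit circles in the $x_1x_3$-plane centred at $(\pm\pi/2,0,0)$. Each of these circles forms a Hopf link with $\tau$, since $0<\pi/2<2$. The thickness of $T$ tends to $0$, so the claim holds for large $m$. ∎

Set $X_0=T$ and $X_{n+1}=\bigcup_j\varphi_j(X_n)$. Then $X_n$ consists of $m^n$ disjoint tori of diameter $r^n\operatorname{diam}T$. By Lemma 1,
$$X=\bigcap_nX_n$$
is an Antoine's necklace of multiplicity $m$, the classical wild Cantor set of [A].

## 3. The power map

For an invertible matrix $M$ put $H(M)=\|M\|\,\|M^{-1}\|$. This quantity is submultiplicative, equals $1$ for similarities, and satisfies $\|M\|^3\le H(M)^2|\det M|$. Let $\lambda=\sqrt m$.

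**Lemma 2.** *There is a locally Lipschitz map $P:\mathbb R^3\to\mathbb R^3$ with $|P(x)|=|x|^\lambda$ and the following properties.*

*(a) Off finitely many rays from $0$, each iterate $P^n$ is an orientation-preserving local diffeomorphism with $H(DP^n)\le C$, where $C$ is independent of $n$.*

*(b) For every $x\in U$ we have $P^{-1}(P(x))=Gx$. The restriction $P|_U$ is open, and is an orientation-preserving local diffeomorphism at points with trivial $G$-stabiliser.*

*(c) $P(U)=\{e^t\xi:|t|<\lambda\delta,\ \xi\in\Delta\}$, where $\Delta\subset S^2$ is an open topological disc.*

*Proof.* **Two grids.** Put $\beta=\pi/\lambda$. For large $m$ we have $\delta<\beta$ and $\lambda\delta<1$. Consider
$$\Lambda=\pi\mathbb Z+i\beta(2\mathbb Z+1),\qquad \Lambda'=\tfrac{2\pi}m\mathbb Z+i\beta\mathbb Z,\qquad A(z)=i\lambda z+i\beta .$$
Then $A(\Lambda')=\Lambda$, and $\Lambda\subset\Lambda'$ because $m$ is even. Let $\Gamma$ and $\Gamma'$ be the groups generated by the half-turns of $\mathbb C$ about the points of $\Lambda$ and $\Lambda'$ respectively. Thus
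$$\Gamma\subset\Gamma'=A^{-1}\Gamma A. \tag{2}$$

**Definition of $P$.** The quotient $\mathbb C/\Gamma$ is the usual pillowcase sphere. It is the cylinder $\{|\operatorname{Im}z|\le\beta\}/2\pi\mathbb Z$ with its ends sewn up by $\theta\pm i\beta\sim-\theta\pm i\beta$. Make it a smooth surface by using the chart $(z-a)^2/|z-a|$ at each $a\in\Lambda$, and the chart $z$ elsewhere.

The map $s$ embeds the annulus $\{|\operatorname{Im}z|\le\delta\}/2\pi\mathbb Z$ in $S^2$. By (A) it extends to a diffeomorphism $\mathbb C/\Gamma\to S^2$. We obtain a continuous open surjection $\sigma:\mathbb C\to S^2$, whose fibres are the $\Gamma$-orbits, with
$$\sigma(z)=s(z)\qquad\text{for }|\operatorname{Im}z|\le\delta .$$
Off $\Lambda$, the map $\sigma$ is a local diffeomorphism whose singular values lie in a fixed interval $[1/L,L]$. Near $\Lambda$ this holds because $z^2/|z|$ has singular values $1$ and $2$. Elsewhere it holds by compactness modulo $\Gamma$.

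Define $P(0)=0$ and
$$P\big(e^t\sigma(z)\big)=e^{\lambda t}\sigma(Az).$$
This is well defined by (2). It is continuous, it is open off $0$, and $|P(x)|=|x|^\lambda$.

**(a)** The map $Z(z,t)=e^t\sigma(z)$ is a local diffeomorphism on the connected set $(\mathbb C\setminus\Lambda)\times\mathbb R$, with singular values in $[e^t/L,\,Le^t]$. It preserves orientation, as it does so at $(0,0)$.

Off the finitely many rays through $\sigma(A^{-n}\Lambda)$, the iterate $P^n$ is locally $Z\circ\hat A^n\circ Z^{-1}$. Here $\hat A(z,t)=(Az,\lambda t)$ is an orientation-preserving similarity of ratio $\lambda$. So the singular values of $DP^n(x)$ are within a factor $L^2$ of $\lambda^n|x|^{\lambda^n-1}$, which gives (a) with $C=L^4$. In particular $DP$ is bounded on bounded sets. Since $P$ is continuous and almost every segment misses the rays, $P$ is locally Lipschitz.

**(b)** By (2), the fibre of $P$ through $e^t\sigma(z)$ is $e^t\sigma(\Gamma'z)$. The elements of $\Gamma'$ are
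$$z\mapsto\pm z+4\pi j/m+2i\beta k,\qquad j,k\in\mathbb Z,$$
and $\Gamma$ contains $z\mapsto(-1)^kz+2i\beta k$ for every $k$. Hence
$$\sigma(\Gamma'z)=\{\sigma(\pm z+4\pi j/m):j\in\mathbb Z\}.$$
For $|\operatorname{Im}z|<\delta$ this is the $G$-orbit of $s(z)$, by (1).

In this strip, the exceptional set $A^{-1}\Lambda=\Lambda'$ from the proof of (a) consists of the points $2\pi j/m$. The corresponding rays lie on the axes of half-turns in $G$. This proves (b).

**(c)** The map $A$ takes $\{|\operatorname{Im}z|<\delta\}$ onto $\{|\operatorname{Re}z|<\lambda\delta\}$. So the formula holds with $\Delta=\sigma(\{|\operatorname{Re}z|<\lambda\delta\})$. Since $\lambda\delta<\pi$, this part of the pillowcase consists of two copies of $[0,\lambda\delta)\times[-\beta,\beta]$ sewn together along their three closed sides. It is therefore an open disc. ∎

## 4. The diffeomorphism

Let $V=P(U)$. By Lemma 2(b), $P$ maps all $m$ links onto the single set $P(T_1)\subset V$. We show that this is an unknotted, untwisted solid torus.

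**Lemma 3.** *The map $F=P\circ\varphi_1|_T$ extends to an orientation-preserving diffeomorphism $E:\mathbb R^3\to V$.*

*Proof.* The $G$-translates of $T_1$ are disjoint. So $F$ is an orientation-preserving smooth embedding, by Lemma 2(b). By Lemma 2(c), we may identify $V$ with $\mathbb R^2\times\mathbb R$ by an orientation-preserving diffeomorphism whose last coordinate, the *height*, is a function of $|x|$ with positive derivative. It suffices to check the two hypotheses of (B) in these coordinates.

*The core is unknotted.* We have
$$|F(\cos\alpha,\sin\alpha,0)|^2=\big(1+r^2+\sqrt2\,r\sin\alpha\big)^{\lambda}.$$
Thus the height has exactly two critical points on $F(\tau)$, a nondegenerate maximum and a nondegenerate minimum. Such a one-bridge knot is trivial: the horizontal segments joining its points of equal height sweep out a spanning disc.

*The linking number is zero.* Let $R$ be the reflection in the plane spanned by $p_1$ and $e_3$, that is, $\theta\mapsto2\pi/m-\theta$. It preserves $U$. It also normalises $G$, since it permutes the axes of the generating half-turns. By Lemma 2(b) it descends to a homeomorphism $\bar R$ of $V$ with $\bar R\circ P=P\circ R$ on $U$.

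Put $R_0(x)=(-x_1,x_2,x_3)$. Then $R\circ\varphi_1=\varphi_1\circ R_0$, so
$$\bar R\circ F=F\circ R_0 .$$
It follows that $\bar R$ reverses the orientation of $V$. With $\tau'=(1+r)\tau$, it also follows that $\bar R$ maps each of the curves $\gamma=F(\tau)$ and $\gamma'=F(\tau')$ to itself, reversing its direction. Therefore
$$\operatorname{lk}(\gamma,\gamma')=-\operatorname{lk}(\bar R\gamma,\bar R\gamma')=-\operatorname{lk}(-\gamma,-\gamma')=-\operatorname{lk}(\gamma,\gamma'),$$
and the linking number vanishes. ∎

Let $B=\overline{B(0,2)}$, which contains $T$. Since $\lambda\delta<1$, we have $V\subset B(0,3)$. Apply (C) to $E|_B$ and the inclusion $B\subset B(0,3)$. This gives a diffeomorphism $h$ of $\mathbb R^3$ with
$$h\circ E=\mathrm{id}\ \text{ on }B,\qquad h=\mathrm{id}\ \text{ outside }B(0,3).$$

## 5. Proof of the theorem

Define
$$f=h\circ P.$$
This map has three properties.

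1. **$f=\varphi_j^{-1}$ on $T_j$.** On $T$ we have $f\circ\varphi_j=h\circ P\circ g_j\circ\varphi_1=h\circ E=\mathrm{id}$.

2. **$f^{-1}(T)=X_1$ and $f^{-1}(B)\subset T$.** We have $h^{-1}(T)=E(T)=P(T_1)$ and $h^{-1}(B)=E(B)\subset P(U)$. By Lemma 2(b), $P^{-1}(P(T_1))=GT_1=X_1$ and $P^{-1}(P(U))=U\subset T$.

3. **$f=P$ outside $B$.** There $|P(x)|=|x|^\lambda>3$.

By properties 1 and 2, $f^{-n}(T)=X_n$ for all $n$. So $X$ is the set of points whose orbits stay in $X_1$.

If $x\notin X$, let $k\ge0$ be the first index with $f^k(x)\notin X_1$. By property 2, $f^{k+1}(x)\notin T$ and $f^{k+2}(x)\notin B$. From then on the orbit stays outside $B$, follows $P$, and tends to infinity.

**Uniform quasiregularity.** Every iterate of $f$ is locally Lipschitz. Off finitely many rays, $f$ is an orientation-preserving local diffeomorphism with
$$H(Df)\le C_1:=C\sup H(Dh)<\infty.$$
Hence preimages of null sets under $f$ are null, and almost every orbit avoids these rays.

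Along such an orbit, the chain rule writes $Df^n$ as a product of similarities, at most two values of $Df$, and at most one derivative of an iterate of $P$. So almost everywhere
$$\det Df^n>0\qquad\text{and}\qquad H(Df^n)\le C\,C_1^2 .$$
The bound does not depend on $n$, so $f$ is uqr.

**The Julia set.** If $x\notin X$, some iterate maps a neighbourhood of $x$ outside $B$. Then $f^n\to\infty$ uniformly on that neighbourhood, so $x\notin J(f)$.

If $x\in X$, its orbit is bounded. The Cantor set $X$ has empty interior, so points arbitrarily close to $x$ have orbits tending to infinity. No subsequence of the iterates can then converge uniformly near $x$. Hence $J(f)=X$.

**Periodic points.** Every periodic point lies in $X$, and $X\subset X_2\subset\operatorname{int}X_1$. Near a point of period $n$, the map $f^n$ is therefore a similarity of ratio $r^{-n}>1$. So every periodic point is repelling.

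Finally, each component of $X_n$ is $\varphi(T)$ for some $\varphi=\varphi_{j_1}\circ\dots\circ\varphi_{j_n}$. It contains the fixed point of the contraction $\varphi:T\to T$, and by property 1 this point is fixed by $f^n$. The diameters of these components tend to $0$, so the periodic points are dense in $X$. ∎
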